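\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\SSi}{SS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rmax}{max}

\begin{document}
\title{Microlocal sheaf theory on Banach manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of the micro-support of sheaves has been confined to finite dimension, because the deformation lemma on which it rests needs a compactness hypothesis.

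We first prove a deformation lemma in which completeness replaces compactness. It holds for unbounded complexes of sheaves on metric spaces.

We then apply it to manifolds modelled on a Banach space with separable dual. We obtain the microlocal Morse lemma under a Palais--Smale condition, a bound for the micro-support of non-proper direct images, and the local constancy of sheaves micro-supported in the zero section. The last property fails on every other separable Banach space.

Finally, we examine involutivity on Hilbert manifolds. The micro-support of a complex bounded from below satisfies the Poisson bracket condition, but it need not be a union of bicharacteristics.
\end{abstract}

\section{Introduction}
The micro-support of a sheaf is due to Kashiwara and Schapira, and its theory is the subject of~\cite{KS90}. One of its main results, the microlocal Morse lemma, is Morse theory with coefficients in an arbitrary sheaf. Morse theory with constant coefficients has been available on Hilbert and Banach manifolds since the work of Palais and Smale~\cite{PS64,Pa66}. To our knowledge, microlocal sheaf theory has never left finite dimension. Our aim is to decide whether its basic theorems hold on Banach manifolds.

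The obstacle is the non-characteristic deformation lemma~\cite[Prop.~2.7.2]{KS90}. In this lemma an open set grows, and the region that it sweeps must be relatively compact in the support of the sheaf. Later work has enlarged the class of coefficients (see~\cite{RS18} and~\cite[Rem.~4.3]{LZ26}) and has treated non-proper maps of finite-dimensional manifolds~\cite{Ta18,GS14}, but it still rests on compactness. The methods of infinite-dimensional critical point theory~\cite{Pa66,CDM93,Ra97} do not apply either. They move points by deformations, and these have no reason to act on a given sheaf.

In~\S\,\ref{s:metric} we prove a deformation lemma in which the swept region is only assumed to be complete (Theorem~\ref{th:ext}). The open set is enlarged by transfinitely many small steps, and an obstruction is followed through finer and finer subdivisions until it is concentrated at one point.

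Next, we consider manifolds modelled on a Banach space $E$ with separable dual, and we keep the classical definition of the micro-support. In~\S\,\ref{s:SS} we show that it controls Lipschitz test functions and that it detects locally constant sheaves. For separable $E$, the latter property is equivalent to the separability of $E^*$ (Theorem~\ref{th:const}). In~\S\,\ref{s:morse} we prove the Morse lemma and the bound for direct images (Theorems~\ref{th:morse} and~\ref{th:image}). No properness, constructibility or boundedness is assumed.

In~\S\,\ref{s:inv} we turn to the involutivity theorem. On a Hilbert manifold, the Poisson bracket of two functions vanishing on the micro-support of a complex bounded from below again vanishes there (Theorem~\ref{th:inv}). Propagation along bicharacteristics, on the other hand, is false in infinite dimension (Proposition~\ref{pr:cone}).

\begin{remark}
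We do not treat inverse images or duality. We also do not know whether Theorem~\ref{th:inv} holds for unbounded complexes, or on Banach manifolds which are not Hilbert manifolds.
\end{remark}

\section{Sheaves on metric spaces}\label{s:metric}
Let $\kk$ be a nonzero unital ring, $X$ a topological space and $\D(\kk_X)$ the unbounded derived category of sheaves of $\kk$-modules on $X$. For $F\in\D(\kk_X)$, the set $\supp F$ is the closure of $\{x;F_x\not\simeq0\}$. For $L\subset X$ locally closed, we set $H^j_L(F)=H^j\RG_L(X;F)$.

As in~\cite[\S\,2]{RS18}, we represent $F$ by a homotopically injective complex $I$ with injective, hence flabby, components~\cite[Prop.~14.1.6, Th.~14.1.7]{KS06}. Then $\Gamma_L(X;I)$ computes $H^*_L(F)$. Flabbiness gives the long exact sequence of a closed subset of $L$, and the Mayer--Vietoris sequence of two open subsets of $L$. If $L$ is the union of an increasing sequence of open subsets $L_n$, it also gives the Milnor sequence
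\begin{equation}\label{eq:milnor}
0\to\varprojlim\nolimits^1 H^{j-1}_{L_n}(F)\to H^j_L(F)\to\varprojlim H^j_{L_n}(F)\to0.
\end{equation}
If $Z$ is closed and $x\in Z$, then $H^j(\RG_ZF)_x$ is the colimit of the $H^j_L(F)$ over the open neighborhoods $L$ of $x$ in $Z$.

A continuous real function $\phi$ defined near $x$ is \emph{non-characteristic} for $F$ at $x$ if $(\RG_{\{\phi\geq\phi(x)\}}F)_x\simeq0$. Otherwise it is \emph{characteristic}.

Now let $(X,d)$ be a metric space. Denote by $\Lip_b(X)$ the Banach algebra of bounded Lipschitz functions, with the norm $\|u\|=\sup|u|+\Lip(u)$.

\begin{definition}
A closed unital subalgebra $\A$ of $\Lip_b(X)$ \emph{has staircases} if for each $r>0$ there is a norm-bounded non-decreasing family $(\chi_\lambda)_{\lambda\leq\kappa}$ in $\A$, indexed by ordinals, such that:
\begin{itemize}
\item $\chi_0=0$ and $\chi_\kappa=1$,
\item $\chi_\lambda=\sup_{\mu<\lambda}\chi_\mu$ pointwise when $\lambda$ is a limit ordinal,
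\item each set $\{\chi_{\lambda+1}>\chi_\lambda\}$ has diameter at most $r$.
\end{itemize}
\end{definition}

The algebra $\Lip_b(X)$ itself has staircases. Indeed, well-order the points $x_\mu$ of $X$ and set $\chi_\lambda=\sup_{\mu<\lambda}(1-2d(\cdot,x_\mu)/r)_+$.

\begin{theorem}[The deformation lemma for complete sets]\label{th:ext}
Let $X$ be a metric space, let $\A\subset\Lip_b(X)$ have staircases and let $F\in\D(\kk_X)$. Let $\phi\colon X\to\R$ be continuous, let $w\in\A$ be non-negative and set $L=\{0\leq\phi<w\}$. Assume that
\begin{itemize}
\item[\rm(a)] the set $\overline L\cap\supp F$ is complete,
\item[\rm(b)] there is $\eps>0$ such that, for all $s\in[0,1]$ and all $u\in\A$ with $\|u-sw\|\leq\eps$, the function $\phi-u$ is non-characteristic for $F$ at every point of $\overline L$.
\end{itemize}
Then $\RG(\{\phi<w\};F)\isoto\RG(\{\phi<0\};F)$.
\end{theorem}

Like the proof of~\cite[Lem.~2.2]{RS18}, ours avoids any induction on the degree by first solving an extension problem. Completeness is used as in Ekeland's principle~\cite{Ek74}.

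\begin{proof}
(Step I: obstructed triples) For $u\in\A$ set $U_u=\{\phi<u\}$. We have to show that $H^j_L(F)=0$ for all $j$. Let $\alpha\in\Gamma(U_w;I^j)$ be a cocycle which vanishes on $U_0$. A \emph{primitive} on an open set $U\subset U_w$ is a section $\beta\in\Gamma(U;I^{j-1})$ with $d\beta=\alpha|_U$.

Let $\beta$ be such a primitive and extend it, by flabbiness, to a section $\tilde\beta$ over $U_w$. For an open set $U'$ with $U\subset U'\subset U_w$,
\begin{equation}\label{eq:obs}
\beta\text{ extends to a primitive on }U'\iff[\alpha-d\tilde\beta]=0\text{ in }H^j_{U'\setminus U}(F).
\end{equation}

Consider triples $(u,v,\beta)$, where $0\leq u\leq v\leq w$ in $\A$ and $\beta$ is a primitive on $U_u$. Call such a triple \emph{obstructed} if $\beta$ does not extend to a primitive on $U_v$. We must prove that $(0,w,0)$ is not obstructed.

\medskip\noindent
(Step II: subdivision) Let $(u,v,\beta)$ be obstructed and let $\eta>0$. We claim that there is an obstructed triple $(u',v',\beta')$ such that:
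\begin{itemize}
\item $u\leq u'\leq v'\leq v$ and $\beta'$ extends $\beta$,
\item $\|v'-u'\|\leq\eta$ and $\{v'>u'\}$ has diameter at most $\eta$,
\item $u'$ is at distance at most $\eta$ from the segment joining $u$ to $v$ in $\A$.
\end{itemize}

Take a staircase $(\chi_\lambda)_{\lambda\leq\kappa}$ for $r=\eta$, with $\|\chi_\lambda\|\leq C$, and an integer $N\geq2C\|v-u\|/\eta$. The functions
\[
u_{i,\lambda}=u+\frac{i+\chi_\lambda}{N}\,(v-u),\qquad0\leq i<N,\quad\lambda\leq\kappa,
\]
ordered lexicographically, form a well-ordered non-decreasing family from $u$ to $v$, with $u_{i,\kappa}=u_{i+1,0}$. Any two consecutive terms $u',v'$ satisfy the required estimates.

At a limit index, the associated open set is the union of the previous ones. Compatible primitives glue on this union since $I^{j-1}$ is a sheaf. If the claim were false, we could also extend at each successor index, and transfinite induction would extend $\beta$ to $U_v$. This proves the claim.

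\medskip\noindent
(Step III: the limit point) Suppose that $(u_0,v_0,\beta_0)=(0,w,0)$ is obstructed. Choose $\eta_n>0$ with $\sum_{n\geq1}\eta_n\leq\eps/2$. Applying Step II repeatedly, with $\eta=\eta_n$, we get obstructed triples $(u_n,v_n,\beta_n)$.

We have $\|u_1-sw\|\leq\eta_1$ for some $s\in[0,1]$, and $\|u_{n+1}-u_n\|\leq\eta_n+\eta_{n+1}$ for $n\geq1$. Hence $u_n$ and $v_n$ converge to some $u\in\A$ with $\|u-sw\|\leq\eps$. The $\beta_n$ glue to a primitive $\beta$ on $U_u=\bigcup_nU_{u_n}$.

The sets $D_n=\{u_n\leq\phi<v_n\}\subset L$ decrease and their diameters tend to $0$. By~\eqref{eq:obs} we have $H^j_{D_n}(F)\neq0$, so each $D_n$ meets $\supp F$. By (a) there is a point $x\in\bigcap_n\overline{D_n}$. It satisfies $\phi(x)=u(x)\leq w(x)$.

\medskip\noindent
(Step IV: conclusion) By (b), $(\RG_{\{\phi\geq u\}}F)_x\simeq0$. We also have $(\RG_{\{\phi\geq w\}}F)_x\simeq0$, trivially if $\phi(x)<w(x)$ and by (b) otherwise. Therefore $(\RG_{\{u\leq\phi<w\}}F)_x\simeq0$.

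By~\eqref{eq:obs}, $\beta$ extends to a primitive on $U_u\cup(W\cap U_w)$ for some open neighborhood $W$ of $x$. For large $n$ we have $D_n\subset W$, so this set contains $U_{v_n}$. This contradicts the fact that $(u_n,v_n,\beta_n)$ is obstructed.
\end{proof}

\begin{remark}
One cannot take $\eps=0$ in (b). A counterexample is $X=\R$, $F=\kk_X$, $\phi(x)=e^x$, $w=1$.
\end{remark}

\section{Micro-support}\label{s:SS}
\subsection{On Banach manifolds}
Manifolds are metrizable, of class $C^1$, and modelled on a real Banach space $E$. In a chart $W\subset E$, the cotangent bundle is $W\times E^*$ with the norm topology. The following is~\cite[Def.~5.1.2]{KS90}, unchanged.

\begin{definition}
Let $F\in\D(\kk_M)$. The \emph{micro-support} $\SSi(F)$ is the closure in $T^*M$ of the set of points $(x,d\phi(x))$, where $\phi$ is a $C^1$ function defined near $x$ which is characteristic for $F$ at $x$.
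\end{definition}

This is a closed conic set. Unless otherwise stated, \emph{we assume that $E^*$ is separable}. Then $E$ is separable, and for every equivalent norm $\|\cdot\|$ there is a norm $|\cdot|$ with $|\cdot|^2$ of class $C^1$ and $\|\cdot\|\leq|\cdot|\leq2\|\cdot\|$; see~\cite[Ch.~II, \S\S\,3--4]{DGZ93}. We call such a norm \emph{smooth}. We fix a sequence $(x_n)_{n\geq1}$ of which every point of $E$ is a subsequential limit.

For $\delta>0$, choose a smooth convex function $\rho$ on $\R$ with $\rho(s)=|s|$ for $|s|\geq\delta$, and set $\rmax_\delta(a,b)=(a+b+\rho(a-b))/2$. This function lies between $\max(a,b)$ and $\max(a,b)+\delta$, and it equals $\max(a,b)$ when $|a-b|\geq\delta$. Its partial derivatives are non-negative with sum $1$. Hence it preserves the class of $\sigma$-Lipschitz $C^1$ functions.

The next lemma is a variant of Fry's sup-partitions of unity~\cite{Fr04}.

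\begin{lemma}\label{le:stairs}
Endow $E$ with a smooth norm $|\cdot|$.
\begin{itemize}
\item[\rm(i)] The closed subalgebra $\A^1=C^1(E)\cap\Lip_b(E)$ has staircases.
\item[\rm(ii)] Every $\sigma$-Lipschitz function $g$ on $E$ is the pointwise limit of a non-decreasing sequence of $\sigma$-Lipschitz $C^1$ functions.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Set $b_n(x)=3-(1+64|x-x_n|^2/r^2)^{1/2}$, $m_0=0$ and $m_n=\rmax_1(m_{n-1},b_n)$. The $m_n$ are $(8/r)$-Lipschitz and non-decreasing in $n$. We have $m_n(x)=m_{n-1}(x)$ if $|x-x_n|\geq r/2$, and each $x$ satisfies $m_n(x)\geq1$ for large $n$. Take $\chi_n=\theta(m_n)$ and $\chi_\omega=1$, where $\theta$ is smooth and non-decreasing, $\theta(0)=0$ and $\theta=1$ on $[1,\infty)$.

\medskip\noindent
(ii) Set $\eta_n=2^{-n}$ and $a_n(x)=g(x_n)-2\eta_n-(\eta_n^2+\sigma^2|x-x_n|^2)^{1/2}$. Then
\[
g(x)-3\eta_n-2\sigma|x-x_n|\leq a_n(x)\leq g(x)-2\eta_n.
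\]
Let $g_1=a_1$ and $g_n=\rmax_{\eta_n}(g_{n-1},a_n)$. By induction $a_n\leq g_n\leq g-\eta_n$, and the result follows.
\end{proof}

\subsection{A criterion for a Lipschitz function to be non-characteristic}

\begin{proposition}\label{pr:lip}
Let $\|\cdot\|$ be any equivalent norm on $E$, let $W\subset E$ be open and let $F\in\D(\kk_W)$. Let $\xi\in E^*$ and $\eps>0$, and assume that $\SSi(F)$ does not meet $W\times\{\zeta;\|\zeta-\xi\|<\eps\}$. If $u$ is $(\eps/7)$-Lipschitz near a point of $W$, then $\xi+u$ is non-characteristic for $F$ at this point.
\end{proposition}

\begin{proof}
(i) We may assume that the point is $0$ and that $u(0)=0$. Extend $u$ to $E$ with the same Lipschitz constant, and extend $F$ to $E$ by direct image. Set $\sigma=\eps/7$ and $g=-u$, and choose a smooth norm with $\|\cdot\|\leq|\cdot|\leq2\|\cdot\|$. For this norm $g$ is $\sigma$-Lipschitz, and
\begin{equation}\label{eq:ball}
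x\in W,\ |\zeta-\xi|\leq3\sigma\ \Longrightarrow\ (x,\zeta)\notin\SSi(F).
\end{equation}

Let $\delta>0$ be so small that $B_\delta=\{\sigma|x|\leq5\delta\}$ is contained in $W$. Let $(g_n)$ be given by Lemma~\ref{le:stairs}\,(ii). Dropping the first terms, we may assume that $g_n(0)\geq-\delta$. Set
\[
c(x)=3\delta-2(\delta^2+\sigma^2|x|^2)^{1/2},\qquad h_n=\rmax_\delta(g_n,c),\qquad h=\rmax_\delta(g,c).
\]
The $h_n$ are $2\sigma$-Lipschitz, of class $C^1$, and increase to $h$. Outside $B_\delta$ we have $c\leq-2\delta-\sigma|x|\leq g_n-\delta$, so that $h_n=g_n$ and $h=g$ there.

\medskip\noindent
(ii) Apply Theorem~\ref{th:ext} with $\A=\A^1$, $\phi=\xi-g_n$ and $w=h_n-g_n$. The set $\overline L$ is contained in $B_\delta$. If $v\in\A^1$ and $\|v-sw\|\leq\sigma$, then $d(\phi-v)$ is within $\sigma$ of $\xi-(1-s)dg_n-s\,dh_n$, hence within $3\sigma$ of $\xi$. So (b) follows from~\eqref{eq:ball}, and
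\[
\RG(\{\xi<h_n\};F)\isoto\RG(\{\xi<g_n\};F).
\]

\noindent
(iii) By~\eqref{eq:milnor}, the same holds with $h$ and $g$ in place of $h_n$ and $g_n$. In other words, $H^*_{L_\delta}(F)=0$ for $L_\delta=\{g\leq\xi<h\}$. Since $h(0)\geq\delta$ and $L_\delta\subset B_\delta$, the sets $L_\delta$ form a basis of neighborhoods of $0$ in $\{\xi+u\geq0\}$.
\end{proof}

\subsection{Locally constant sheaves}
In finite dimension, property (ii) below is~\cite[Prop.~5.4.5]{KS90}.

\begin{theorem}\label{th:const}
Let $E$ be any separable Banach space. The following conditions are equivalent.
\begin{itemize}
\item[\rm(i)] The dual $E^*$ is separable.
\item[\rm(ii)] If $M$ is modelled on $E$ and $F\in\D(\kk_M)$ has its micro-support in the zero section, then the sheaves $H^j(F)$ are locally constant.
\end{itemize}
\end{theorem}

The counterexample for non-separable $E^*$ is a cohomological analogue of the rough norms of Leach and Whitfield~\cite{LW72}. It starts from a transfinite sequence in $E^*$, as in Stegall's construction~\cite{St75}.

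\begin{proof}
(Step I: (i) implies (ii)) We work in a chart with a smooth norm. Let $0<r<R$, with the closed ball $\overline B(x,R)$ contained in the chart. Apply Theorem~\ref{th:ext} with $\A^1$, $\phi=|\cdot-x|-r$, $w=R-r$ and $\eps=1/2$. We get $\RG(B(x,R);F)\simeq\RG(B(x,r);F)$, and this object is therefore isomorphic to $F_x$.

Now let $R$ be small, $x\in B(x_0,R)$ and $r$ smaller still. In the chain
\[
B(x,r)\subset B(x_0,R)\subset B(x,2R)\subset B(x_0,3R),
\]
both composites of two consecutive inclusions induce isomorphisms on $\RG(\,\cdot\,;F)$. Hence so do all three inclusions. Thus $\RG(B(x_0,R);F)\to F_x$ is an isomorphism for every $x\in B(x_0,R)$, and each $H^j(F)$ is constant on this ball.

\medskip\noindent
(Step II: a closed set) Assume now that $E^*$ is not separable. By Riesz's lemma there is a family $(\xi_\alpha)_{\alpha<\omega_1}$ in $E^*$ with $\|\xi_\alpha\|\leq2$ and $\dist(\xi_\alpha,Y_\alpha)\geq1$, where $Y_\alpha$ is the span of the previous terms. Since $E$ is separable, we may pass to an uncountable subfamily and assume that $\xi_\alpha(e)\geq1$ for a fixed $e\in E$.

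Bounded subsets of $E^*$ are second countable for the weak$^*$ topology. After removing countably many terms, we get a set $\Delta$ whose non-empty relatively weak$^*$ open subsets are all uncountable.

Set $f=\sup_{\xi\in\Delta}\xi$ and $Z=\{f\geq0\}$. The function $f$ is Lipschitz and $f(x+se)\geq f(x)+s$ for $s\geq0$. Hence $Z$ is the epigraph of a Lipschitz function in the direction $e$. In particular $Z$ is locally contractible, and $\kk_Z$ is not locally constant.

We shall show that $\SSi(\kk_Z)$ is contained in the zero section. Let $z\in Z$ and let $\phi$ be $C^1$ near $z$, with $\phi(z)=0$ and $\zeta=d\phi(z)\neq0$. Set
\[
A_\rho=Z\cap\{\phi<0\}\cap B(z,\rho).
\]
It is enough to prove the following statement.
\begin{quote}
$(*)$ For each $q\geq0$ there is $C\geq1$ such that, for small $\rho$, the set $A_{C\rho}$ is non-empty and every map from a finite simplicial complex of dimension at most $q$ to $A_\rho$ is null-homotopic in $A_{C\rho}$.
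\end{quote}
Indeed, sheaf cohomology and singular cohomology agree on $A_\rho$. So $(*)$ and the universal coefficient theorem give $\varinjlim_\rho H^*(A_\rho;\kk)\simeq\kk$, which means that $\phi$ is non-characteristic at $z$.

\medskip\noindent
(Step III: triangular systems) All but countably many $\xi_\alpha$ satisfy $\dist(\xi_\alpha,Y_\alpha+\R\zeta)\geq1/4$; we call these \emph{good}. Otherwise we would have $\|\xi_\alpha-y_\alpha-\lambda_\alpha\zeta\|<1/4$ for uncountably many $\alpha$, with $y_\alpha\in Y_\alpha$ and $\lambda_\alpha\neq0$. Two of these indices $\alpha<\alpha'$ satisfy $|\lambda_{\alpha'}|\leq2|\lambda_\alpha|$. Eliminating $\zeta$ gives $\dist(\xi_{\alpha'},Y_{\alpha'})<3/4$, a contradiction.

Let $\xi^1,\dots,\xi^N$ be good elements of $\Delta$ with increasing indices. By duality there are vectors $h_i\in E$ such that
\[
\|h_i\|\leq5,\qquad\xi^i(h_i)=1,\qquad\zeta(h_i)=0,\qquad\xi^l(h_i)=0\ \text{ for }l<i.
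\]
Set $c=11^{-q-2}$ and let $h=\sum t_ih_i$ be a convex combination of at most $q+2$ of these vectors. Then there is $l$ such that
\begin{equation}\label{eq:tri}
t_l>0,\qquad\xi^l(h)\geq t_l-10\textstyle\sum_{i<l}t_i\geq c.
\end{equation}
Indeed, otherwise the partial sums of the nonzero $t_i$ would satisfy $S_\nu<11S_{\nu-1}+c$, and could not reach $1$ in $q+2$ steps.

\medskip\noindent
(Step IV: proof of $(*)$) Fix $v\in E$ with $\|v\|\leq c/4$ and $\zeta(v)<0$. Fix $R$ with $Rc>4$ and $R\zeta(v)+\|\zeta\|<0$, and set $C=6R+1$. For small $\rho$ and all $h\in\ker\zeta$ with $\|h\|\leq5$, we have
\begin{equation}\label{eq:neg}
d\phi(v+h)<0\ \text{ on }B(z,C\rho),\qquad\phi<0\ \text{ on }B(z,\rho)+R\rho(v+h).
\end{equation}
Since $f(z)\geq0$, there is a good $\xi^1$ with $\xi^1(z)>-2\rho$. Then $z+R\rho(v+h_1)\in A_{C\rho}$.

Let $\gamma\colon P\to A_\rho$ be a map from a finite complex of dimension at most $q$. After a small translation along $e$, we have $f\circ\gamma>0$. After subdividing $P$, for each vertex $i$ some element of $\Delta$ is positive on the image of the closed star of $i$. This is a weak$^*$ open condition on the bounded set $\Delta$. So we may choose these elements $\xi^i$ good and with increasing indices. Note that $\xi^i(z)>-2\rho$.

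Let $t_i$ be the barycentric coordinates on $P$ and set $h(p)=\sum t_i(p)h_i$. Consider, for $s\in[0,1]$, the three successive homotopies
\begin{gather*}
\gamma(p)+sR\rho\,(v+h(p)),\qquad(1-s)\gamma(p)+sz+R\rho\,(v+h(p)),\\
z+R\rho\,\bigl(v+(1-s)h(p)+sh_1\bigr).
\end{gather*}
They join $\gamma$ to a constant map. They stay in $B(z,C\rho)\cap\{\phi<0\}$ by~\eqref{eq:neg}.

They also stay in $Z$. Indeed, for the index $l$ given by~\eqref{eq:tri} we have $\xi^l(v+h)\geq c/2$. Hence $\xi^l$ is at least $\xi^l(\gamma(p))>0$ along the first homotopy, and at least $-2\rho+R\rho c/2>0$ along the other two.
\end{proof}

\section{The Morse lemma and direct images}\label{s:morse}
In this section $M$ is connected, is modelled on a Banach space with separable dual, and has a Finsler structure in the sense of~\cite{Pa66}. This is a family of equivalent norms $\|\cdot\|_x$ on the tangent spaces such that, in a chart, the ratio $\|\cdot\|_y/\|\cdot\|_x$ tends uniformly to $1$ as $y\to x$. The associated distance $d$ defines the topology of $M$. In a chart, $d(y,y')\leq2\|y-y'\|_x$ for $y,y'$ near $x$.

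We fix $F\in\D(\kk_M)$ and \emph{assume that $\supp F$ is complete}. For $\xi\in T^*_xM$, we denote by $\lambda_F(x,\xi)\in[0,\infty]$ the distance from $\xi$ to $\SSi(F)\cap T^*_xM$ for the norm dual to $\|\cdot\|_x$.

\subsection{The Morse lemma}
Let $\phi\colon M\to\R$ be of class $C^1$. A point $x$ is \emph{$F$-critical} if $(x,d\phi(x))\in\SSi(F)$. A \emph{Palais--Smale sequence} at level $c\in\R$ is a sequence $(y_n)$ with
\[
\phi(y_n)\to c,\qquad\lambda_F(y_n,d\phi(y_n))\to0.
\]
The pair $(\phi,F)$ satisfies the \emph{Palais--Smale condition} if every such sequence has a convergent subsequence. The limit is then $F$-critical, and the $F$-critical points of each level form a compact set.

\begin{lemma}\label{le:finsler}
Assume that $\lambda_F(y,d\phi(y))\geq\eps$ for all $y$ near $x$. If $u$ is $(\eps/60)$-Lipschitz for $d$, then $\phi+u$ is non-characteristic for $F$ at $x$.
\end{lemma}

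\begin{proof}
Work in a chart with the norm $\|\cdot\|_x$ and set $\xi=d\phi(x)$. Over a neighborhood of $x$, the set $\SSi(F)$ contains no covector $\zeta$ with $\|\zeta-\xi\|_x<\eps/4$. Near $x$, the function $\phi+u-\xi$ is $(\eps/28)$-Lipschitz. Apply Proposition~\ref{pr:lip}.
\end{proof}

The next result extends~\cite[Cor.~5.4.19]{KS90}, in which $M$ is finite-dimensional and $\phi$ is proper on $\supp F$.

\begin{theorem}[The microlocal Morse lemma]\label{th:morse}
Let $-\infty<a<b\leq+\infty$.
\begin{itemize}
\item[\rm(i)] If there is no Palais--Smale sequence at a level in $[a,b)$, then
\[
\RG(\{\phi<b\};F)\isoto\RG(\{\phi<a\};F).
\]
\item[\rm(ii)] Assume that $(\phi,F)$ satisfies the Palais--Smale condition and that $c$ is the only $F$-critical value in $[a,b)$. Let $K$ be the set of $F$-critical points at level $c$. Then
\[
H^j_{\{a\leq\phi<b\}}(F)\simeq\varinjlim_{W}H^j_{W\cap\{\phi\geq c\}}(F),
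\]
where $W$ ranges over the open neighborhoods of $K$. If $K$ is finite, this module is $\bigoplus_{x\in K}H^j(\RG_{\{\phi\geq c\}}F)_x$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $a<b'<b$. Since $[a,b']$ is compact, there is $\eps>0$ such that $\lambda_F(y,d\phi(y))\geq\eps$ whenever $a-\eps<\phi(y)<b'+\eps$. By Lemma~\ref{le:finsler}, Theorem~\ref{th:ext} applies to $\A=\Lip_b(M)$, the function $\phi-a$ and the constant $w=b'-a$. Now let $b'$ tend to $b$ and use~\eqref{eq:milnor}.

\medskip\noindent
(ii) By (i), for $0<\delta<b-c$ we have
\[
H^j_{\{a\leq\phi<b\}}(F)\simeq H^j_{\{c\leq\phi<b\}}(F)\simeq H^j_{\{c\leq\phi<c+\delta\}}(F).
\]
Let $r>0$ and set $\chi=\min\bigl(1,(2-d(\cdot,K)/r)_+\bigr)$. By the Palais--Smale condition, there is $\eps>0$ such that $\lambda_F(y,d\phi(y))\geq\eps$ whenever $|\phi(y)-c|<\eps$ and $d(y,K)>r/2$.

Take $\delta<\min(\eps,\,r\eps/120,\,b-c)$. Apply Theorem~\ref{th:ext} to the function $\phi-c-\delta\chi$ and to $w=\delta(1-\chi)$. On $\overline L$ we have $|\phi-c|\leq\delta$ and $d(\cdot,K)\geq r$. So Lemma~\ref{le:finsler} gives hypothesis (b), with the constant $\eps/120$. It follows that restriction is an isomorphism
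\[
H^j_{\{c\leq\phi<b\}}(F)\isoto H^j_{\{c\leq\phi<c+\delta\chi\}}(F).
\]
The set $\{c\leq\phi<c+\delta\chi\}$ is an open neighborhood of $K$ in $\{\phi\geq c\}$ and lies within $2r$ of $K$. Since $K$ is compact, these sets form a basis of neighborhoods.
\end{proof}

\begin{remark}
Over a field, part (ii) gives the Morse inequalities in the usual way. For $F=\kk_M$ the micro-support is the zero section, and one recovers the cohomological content of the theory of Palais and Smale. For $F=\kk_Z$ one gets a Morse theory for the \v Cech cohomology of an arbitrary complete subset $Z$ of $M$.
\end{remark}

\subsection{Direct images}
Let $f\colon M\to N$ be a $C^1$ map to a manifold modelled on any Banach space. Denote by $\Lambda_f(F)\subset T^*N$ the set of limits of sequences $(f(y_n),\eta_n)$ such that $\lambda_F(y_n,\eta_n\circ df_{y_n})\to0$. This set is closed.

\begin{theorem}[Non-proper direct images]\label{th:image}
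We have $\SSi(\mathrm{R}f_*F)\subset\Lambda_f(F)$.
\end{theorem}

\begin{proof}
(i) Let $\psi$ be $C^1$ near $z\in N$, with $\psi(z)=0$ and $(z,d\psi(z))\notin\Lambda_f(F)$. We must show that $\psi$ is non-characteristic for $\mathrm{R}f_*F$ at $z$. In a chart, there are $\eps>0$ and an open ball $O$ centered at $z$ such that $\|d\psi-d\psi(z)\|\leq\eps/2$ on $O$ and
\begin{equation}\label{eq:unif}
f(y)\in O,\ \|\eta-d\psi(z)\|\leq\eps\ \Longrightarrow\ \lambda_F(y,\eta\circ df_y)\geq\eps.
\end{equation}
Endow $X=f^{-1}(O)$ with the distance $d'(y,y')=d(y,y')+\|f(y)-f(y')\|$.

\medskip\noindent
(ii) We claim that if $u$ is $(\eps/100)$-Lipschitz for $d'$, then $\psi\circ f+u$ is non-characteristic for $F$ at every $x\in X$. In a chart at $x$, use the norm $\|v\|'=\|v\|_x+\|df_xv\|$, and set $\xi=d(\psi\circ f)(x)$.

By the Hahn--Banach theorem, a covector $\zeta$ with $\|\zeta\|'<\eps/4$ can be written $\zeta_1+\eta_1\circ df_x$, with $\|\zeta_1\|_x<\eps/4$ and $\|\eta_1\|<\eps/4$. Set $\eta=d\psi(f(x))+\eta_1$. For $y$ in a neighborhood of $x$ independent of $\zeta$, we have $\|\xi+\zeta-\eta\circ df_y\|_y<\eps$. Hence $(y,\xi+\zeta)\notin\SSi(F)$ by~\eqref{eq:unif}.

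Near $x$ we have $d'(y,y')\leq3\|y-y'\|'$. So $\psi\circ f+u-\xi$ is $(\eps/28)$-Lipschitz near $x$, and the claim follows from Proposition~\ref{pr:lip}.

\medskip\noindent
(iii) For $r$ smaller than the radius of $O$, set $w_r=(\eps/200)(r-\|\cdot-z\|)_+$ and $L_r=\{0\leq\psi<w_r\}$. The set $f^{-1}(\overline B(z,r))\cap\supp F$ is complete for $d'$. By (ii), Theorem~\ref{th:ext} applies to $\Lip_b(X,d')$, the function $\psi\circ f$ and $w=w_r\circ f$. Hence
\[
H^*_{L_r}(\mathrm{R}f_*F)\simeq H^*_{f^{-1}L_r}(F)=0.
\]
The $L_r$ form a basis of neighborhoods of $z$ in $\{\psi\geq0\}$, which completes the proof.
\end{proof}

\begin{remark}
For proper maps of finite-dimensional manifolds this is~\cite[Prop.~5.4.4]{KS90}. For linear projections, bounds of this kind are due to Tamarkin~\cite{Ta18}; see also~\cite{GS14}. For $F=\kk_M$ and $N$ finite-dimensional, Theorems~\ref{th:const} and~\ref{th:image} give the cohomological form of Rabier's fibration theorem~\cite{Ra97}.
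\end{remark}

\section{Involutivity}\label{s:inv}
\subsection{Poisson brackets}
Let $E$ be a separable Hilbert space, identified with its dual. If $f_1,f_2$ are functions on $T^*E$ with $df_i(p)(x,\xi)=\langle a_i,x\rangle+\langle b_i,\xi\rangle$, their Poisson bracket at $p$ is $\langle b_1,a_2\rangle-\langle b_2,a_1\rangle$.

A vector $\zeta$ is a \emph{proximal subgradient} of a function $u$ at $x$ if, for some $C$, we have $u(y)\geq u(x)+\langle\zeta,y-x\rangle-C\|y-x\|^2$ for all $y$ near $x$. We use the following form of the Borwein--Preiss principle (\cite{BP87}, \cite[Ch.~1, \S\,4]{CLSW98}).
\begin{quote}
(BP) Let $u\colon E\to\R\cup\{+\infty\}$ be lower semicontinuous, bounded from below and not identically $+\infty$. Then $u$ has a minimizing sequence $(y_n)$ with proximal subgradients $\zeta_n$ at $y_n$ such that $\zeta_n\to0$.
\end{quote}

For a closed set $Z\subset E$, let $N(Z)$ be the set of pairs $(x,\xi)$ with $x\in Z$ such that, for some $C$, we have $\langle\xi,y-x\rangle+C\|y-x\|^2\geq0$ for all $y\in Z$. It is equivalent to require this only for $y$ near $x$. In finite dimension, the next lemma goes back to Bony~\cite{Bo69}.

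\begin{lemma}\label{le:bony}
Let $p\in N(Z)$ and let $f_1,f_2$ be $C^1$ functions which vanish on $N(Z)$ near $p$. Then $\{f_1,f_2\}(p)=0$.
\end{lemma}

\begin{proof}
Assume that $p=(0,\xi_0)$. Choose $C$ with $\langle\xi_0,x\rangle+\frac C2\|x\|^2\geq\|x\|^2$ on $Z$. The function
\[
m(\eta)=\inf_{x\in Z}\Bigl(\langle\xi_0+\eta,x\rangle+\tfrac C2\|x\|^2\Bigr)
\]
is finite, concave and non-positive. By (BP), there are a minimizing sequence $(y_n)$ and vectors $\zeta_n\to0$ with $(y_n,\xi_0+\eta+Cy_n-\zeta_n)\in N(Z)$. The choice of $C$ gives $\limsup\|y_n\|\leq\|\eta\|$.

Any weak limit point $y$ of $(y_n)$ is a supergradient of $m$ at $\eta$. Set $e_i=a_i+Cb_i$. Since $f_i$ vanishes on $N(Z)$ near $p$, we get
\[
\langle e_i,y\rangle=-\langle b_i,\eta\rangle+o(\|\eta\|)\qquad\text{as }\eta\to0.
\]
Therefore the concave function $\mu(s_1,s_2)=m(s_1e_1+s_2e_2)$ satisfies
\[
\partial_i\mu=-\langle b_i,s_1e_1+s_2e_2\rangle+o(|s|)
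\]
wherever this partial derivative exists. Integrating $d\mu$ along the boundary of $[0,\eps]^2$ gives $0=\eps^2(\langle b_1,e_2\rangle-\langle b_2,e_1\rangle)+o(\eps^2)$. The coefficient of $\eps^2$ is $\{f_1,f_2\}(p)$.
\end{proof}

\begin{theorem}[The involutivity theorem]\label{th:inv}
Let $M$ be a $C^2$ manifold modelled on a separable Hilbert space and let $F\in\D(\kk_M)$ be bounded from below. Let $f_1,f_2$ be $C^1$ functions on an open set $\Omega\subset T^*M$ which vanish on $\SSi(F)\cap\Omega$. Then $\{f_1,f_2\}$ vanishes on $\SSi(F)\cap\Omega$.
\end{theorem}

We shall reduce the statement to Lemma~\ref{le:bony} by working in the lowest possible degree. In finite dimension, this method is that of Kashiwara, Monteiro Fernandes and Schapira for truncated micro-supports~\cite{KMS03a,KMS03b}. The lenses below are a Lipschitz variant of those of~\cite{GV24}.

\begin{proof}
(Step I: reductions) Let $p=(x_0,\xi_0)\in\SSi(F)\cap\Omega$. Suppose first that $\SSi(F)$ is contained in the zero section over a neighborhood of $x_0$. By Theorem~\ref{th:const} it is then equal to the zero section near $p$, and the result is clear. Otherwise, by conicity and continuity, we may assume that $\xi_0\neq0$.

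Choose a chart with values in $E=E'\times\R$, with coordinates $(y,t)$, such that $p=(0,dt)$. Let $B$ be a small open ball centered at $0$. By continuity, it is enough to find points arbitrarily close to $p$ at which the bracket vanishes.

\medskip\noindent
(Step II: the lowest degree) For functions $g\leq h$ on $E'$, set $L(g,h)=\{g(y)\leq t<h(y)\}$. Call this set a \emph{$\sigma$-lens} if it is contained in $B$ and $g,h$ are $\sigma$-Lipschitz.

For every $\sigma>0$, some $\sigma$-lens $L$ has $H^*_L(F)\neq0$. Indeed, since $p\in\SSi(F)$, there are a $(\sigma/2)$-Lipschitz function $g$ and a point $z=(y_0,g(y_0))\in B$ with $(\RG_{\{t\geq g\}}F)_z\not\simeq0$. The lenses $L\bigl(g,\max(g,\,g(y_0)+\delta-\sigma\|\cdot-y_0\|)\bigr)$, for small $\delta>0$, form a basis of neighborhoods of $z$ in $\{t\geq g\}$.

Since $F$ is bounded from below, there is a least degree $j(\sigma)$ in which some $\sigma$-lens has nonzero cohomology. As $j(\sigma)$ is an integer, there are arbitrarily small $\sigma_0<\sigma_1$ with $j(\sigma_0)=j(\sigma_1)$. Call this integer $j$. Then
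\begin{equation}\label{eq:low}
H^{j-1}_L(F)=0\quad\text{for every $\sigma_1$-lens }L.
\end{equation}
Fix a $\sigma_0$-lens $L(g,h)$ and a nonzero class $\alpha\in H^j_{L(g,h)}(F)$.

Consider the $\sigma_1$-Lipschitz functions $v$ with $g\leq v\leq h$ such that $\alpha$ restricts to zero on $L(g,v)$. By~\eqref{eq:low}, the Mayer--Vietoris sequence and~\eqref{eq:milnor}, this family is stable under finite maxima and under limits of increasing sequences. Since $E'$ is separable, it has a largest element, which we denote by $v$. We have $v\neq h$, and $\alpha$ is the image of a class $\alpha'\in H^j_{L(v,h)}(F)$.

\medskip\noindent
(Step III: a subgradient of $v$) We claim that there is a pair $(y,\zeta)$ such that
\begin{equation}\label{eq:sub}
v(y)<h(y),\qquad\|\zeta\|<\sigma_1,\qquad\zeta\text{ is a proximal subgradient of $v$ at }y.
\end{equation}
Choose $y_1$ with $v(y_1)<h(y_1)$, and $\delta>0$ with $(\sigma_0+1)\delta<h(y_1)-v(y_1)$. The function $u=v+\sigma_0(\delta^2+\|\cdot-y_1\|^2)^{1/2}$ is bounded from below by $g(y_1)$. If $u(y)\leq u(y_1)+\delta$, then
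\[
v(y)<h(y_1)-\sigma_0\|y-y_1\|\leq h(y).
\]
Since $u-v$ is smooth with gradient of norm at most $\sigma_0$, the claim follows from (BP).

\medskip\noindent
(Step IV: such subgradients lie in the micro-support) Let $(y,\zeta)$ be any pair satisfying~\eqref{eq:sub} and set $z=(y,v(y))\in B$. We claim that $(z,(-\zeta,1))\in\SSi(F)$.

Choose $\sigma_2$ with $\|\zeta\|<\sigma_2<\sigma_1$. There is a $\sigma_2$-Lipschitz function $q$ on $E'$ which is quadratic on a small closed ball $B'$ centered at $y$, with $q(y)=v(y)$, $dq(y)=\zeta$ and $q\leq v$ on $B'$. Set $c=v(y)+\delta-\sigma_1\|\cdot-y\|$.

The set $\{c>q\}$ lies within $\delta/(\sigma_1-\sigma_2)$ of $y$. So for small $\delta$ we have $c\leq q\leq v$ on the boundary of $B'$. Since $v$ is $\sigma_1$-Lipschitz, it follows that $c\leq v$ outside $B'$. Hence $\min(q,c)\leq\min(v,c)$ everywhere, and $\max(v,c)\leq h$ for small $\delta$. Consider
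\[
L_1=L(\min(q,c),c),\qquad L_2=L(\min(v,c),c)=L(v,\max(v,c)).
\]
The set $L_2$ is closed in $L_1$ and its complement is a $\sigma_1$-lens. By~\eqref{eq:low}, the map $H^j_{L_2}(F)\to H^j_{L_1}(F)$ is injective.

As $\delta\to0$, the sets $L_1$ form a basis of neighborhoods of $z$ in $\{t\geq q\}$. Suppose that $t-q$ is non-characteristic at $z$. Then the image of $\alpha'|_{L_2}$ in $H^j_{L_1}(F)$ vanishes for small $\delta$, so $\alpha'|_{L_2}=0$. Thus $\alpha$ restricts to zero on $L(g,\max(v,c))$. Since $c(y)>v(y)$, this contradicts the maximality of $v$, and the claim is proved.

\medskip\noindent
(Step V: conclusion) Let $Z=\{t\geq v\}$, and let $p_1=(z,(-\zeta,1))\in N(Z)$ be the point given by Step III. Since $v$ is Lipschitz, every point of $N(Z)$ near $p_1$ has the form $((y',v(y')),\tau(-\zeta',1))$, where $\tau>0$ and $(y',\zeta')$ satisfies~\eqref{eq:sub}. By Step IV, $N(Z)\subset\SSi(F)$ near $p_1$.

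When $B$ and $\sigma_1$ are small, $p_1$ is as close to $p$ as we wish. Lemma~\ref{le:bony} gives $\{f_1,f_2\}(p_1)=0$.
\end{proof}

\subsection{Bicharacteristics}
In finite dimension more is true. If a smooth function vanishes on $\SSi(F)$, then $\SSi(F)$ is a union of integral curves of its Hamiltonian vector field~\cite[Prop.~6.5.2, Th.~6.5.4]{KS90}. This does not extend.

\begin{proposition}\label{pr:cone}
Let $E'$ be an infinite-dimensional separable Hilbert space and let $Z=\{(y,t)\in E'\times\R;\ t\geq-\|y\|\}$. Denote by $(\eta,\tau)$ the dual coordinates. Then $f=(\tau^2-\|\eta\|^2)/2$ vanishes on $\SSi(\kk_Z)$, but $\SSi(\kk_Z)$ is not invariant under the Hamiltonian flow of $f$.
\end{proposition}

\begin{proof}
(i) Let $z\in Z$ and let $\phi$ be $C^1$ near $z$, with $\phi(z)=0$, $d\phi(z)=(\eta,\tau)$ and $\tau^2\neq\|\eta\|^2$. We show that the colimit of $H^*(Z\cap\{\phi<0\}\cap W;\kk)$ over the neighborhoods $W$ of $z$ is $\kk$. This means that $\phi$ is non-characteristic, and it proves the first assertion.

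Suppose that $z\neq0$. Near $z$, the set $Z$ is either the whole space or a $C^1$ half-space whose conormal is independent of $d\phi(z)$. In a suitable chart, the sets $Z\cap\{\phi<0\}\cap W$ are then convex and non-empty for all small balls $W$.

Suppose that $z=0$ and $\tau<\|\eta\|$. Choose $v\in\{t>\|y\|\}$ with $d\phi(0)(v)<0$. We have $Z+sv\subset Z$ for $s\geq0$. For $R$ large and $\rho$ small, translation along $v$ moves $Z\cap\{\phi<0\}\cap B(0,\rho)$, within $Z\cap\{\phi<0\}$, into the ball $B(R\rho v,\rho)$. This ball is itself contained in $Z\cap\{\phi<0\}$, and the result follows.

Suppose that $z=0$ and $\tau>\|\eta\|$. Near $0$ we have $\{\phi<0\}=\{t<g(y)\}$, where $g(0)=0$ and $|g(y)|<\|y\|$ for $y\neq0$. For $W=B(0,r)\times(-r,r)$ with $r$ small, our set is
\[
\{0<\|y\|<r,\ -\|y\|\leq t<g(y)\}.
\]
It has the homotopy type of the unit sphere of $E'$, which is contractible.

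\medskip\noindent
(ii) For a unit vector $e\in E'$, the curve $s\mapsto((-se,s),(e,1))$ is an integral curve of the Hamiltonian vector field of $f$. For $s<0$ it lies in $\SSi(\kk_Z)$, because $t+\|y\|$ is characteristic along $\partial Z\setminus\{0\}$. For $s>0$ it does not, because its base point is interior to $Z$ and its covector is nonzero.
\end{proof}

\end{document}
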